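\documentclass[a4paper]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath,enumitem}
\setlist[enumerate]{label=\alph*)}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\GL{\mathrm{GL}}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\Pure{\mathrm{P}}
\def\m{\mathfrak{m}}
\def\St{\mathcal{S}}
\def\aa{\mathbf{a}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Residual nilpotence of pure complex braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quasi-abelianized braid group of a complex reflection group is the first stage of a tower of virtually nilpotent quotients of its braid group. We prove that this tower separates points for the whole infinite series of reflection groups: their pure braid groups are residually torsion-free nilpotent. This settles a conjecture of Marin for the groups $G(e,e,n)$ and reduces it to five exceptional groups. The same method shows that the automorphism group of any graph product of finite groups is virtually residually torsion-free nilpotent.
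\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a finite complex reflection group, $X$ the complement of its reflecting hyperplanes, $P=\pi_1(X)$ its pure braid group and $B=\pi_1(X/W)$ its braid group. Write $\gamma_cP$ for the lower central series of $P$, and $\bar\gamma_cP$ for the subgroup of elements having a nonzero power in $\gamma_cP$. The groups
\[
\Gamma^{(c)}=B/\bar\gamma_{c+1}P
\]
are extensions of $W$ by finitely generated torsion-free nilpotent groups. The first one is the quasi-abelianized braid group $B/[P,P]$. It has been studied as a source of crystallographic groups in \cite{GGO,MCRYST}, and Callegaro and Marin described its rational cohomology in \cite{CM}.

A basic question about this tower is whether it sees all of $B$, that is, whether $P$ is residually torsion-free nilpotent. For the ordinary pure braid group this is a classical result. It implies that pure braids can be bi-ordered and that the universal Knizhnik--Zamolodchikov monodromy is faithful. Marin conjectured that it holds for every $W$, see \cite{MRES,MKRAM}.

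Two methods have been used so far. Falk and Randell \cite{FR} treated arrangements of fiber type, where $P$ is an iterated extension of free groups with trivial action on homology. This covers the groups $G(de,e,n)$ with $d>1$. Marin \cite{MRES} treated the real reflection groups, starting from the faithful linear representations of Cohen--Wales and Digne \cite{CW,DIGNE}. Neither method applies to $G(e,e,n)$ for $e,n\geq3$: the arrangement is not of fiber type, and the braid group is not known to be linear. To our knowledge the conjecture was open for all these groups, which form the only remaining infinite family.

In this paper we prove it for them. Together with the known cases, this gives the following.

\begin{theorem}\label{thm:main}
The pure braid group of $G(de,e,n)$ is residually torsion-free nilpotent for all $d,e,n$. More generally, this holds for every complex reflection group with no irreducible factor of type $G_{24}$, $G_{27}$, $G_{29}$, $G_{33}$ or $G_{34}$.
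\end{theorem}

The pure braid group of $G(e,e,n)$ is a semidirect product $A_1\rtimes\Pure_n$, where $\Pure_n$ is the ordinary pure braid group and $A_1$ is a free subgroup of finite index in the free product $A$ of $n$ cyclic groups of order $e$. The difficulty is that $\Pure_n$ does not act unipotently on the homology of $A_1$, so the lower central series of $A_1$ is of no use. We build another filtration. We represent $A$ faithfully by generic pseudo-reflections, and filter it by the order of vanishing at the point where these become diagonal. Pure braids fix this point, and they turn out to act trivially on the tangent space there.

Braid group actions on tuples of pseudo-reflections are well known from the theory of Stokes matrices, see \cite{BOALCH}. The use of a representation variety to obtain residual properties of automorphism groups goes back to Bass and Lubotzky \cite{BL}. What is new here is the choice of the base point and the computation at first order. It also gives a result of independent interest.

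\begin{theorem}\label{thm:aut}
Let $A$ be a graph product of finitely many finite groups, for instance a right-angled Coxeter group. Then $\Aut(A)$ has a residually torsion-free nilpotent subgroup of finite index. If $A$ is a free product of finite groups, so does $\Out(A)$.
\end{theorem}

The closest results we know concern the Torelli groups of right-angled Artin groups \cite{TOINET,WADE}. They use the torsion-free abelianization of these groups, whereas $A$ has finite abelianization.

We do not settle the five exceptional groups excluded in Theorem \ref{thm:main}, nor the stronger conjecture of \cite{MKRAM} that all complex braid groups are linear.

Section \ref{sect:free} constructs the filtration for a free product of finite groups. We apply it to braid groups in Section \ref{sect:braids} and extend it to graph products in Section \ref{sect:graph}.

\section{Free products of finite groups}\label{sect:free}

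\subsection{General properties}

A group is \emph{residually torsion-free nilpotent} if each of its nontrivial elements has nontrivial image in some torsion-free nilpotent quotient. This property passes to subgroups and to direct products.

\begin{definition}
A \emph{filtration} of a group $A$ is a sequence of normal subgroups $A=A_0\supset A_1\supset\cdots$ with trivial intersection, such that $A_c/A_{c+1}$ is torsion-free abelian for all $c\geq1$. Its \emph{stabilizer} $\St$ is the group of automorphisms of $A$ which preserve every $A_c$ and induce the identity on $A_c/A_{c+1}$ for all $c\geq0$.
\end{definition}

The following argument is essentially due to Kaloujnine and Andreadakis, see \cite{AND}.

\begin{lemma}\label{lem:stab}
The stabilizer of a filtration is residually torsion-free nilpotent.
\end{lemma}

\begin{proof}
For $j\geq1$ let $\St_j$ be the kernel of the action of $\St$ on $\prod_{c\geq0}A_c/A_{c+j}$. Then $\St_1=\St$, and the $\St_j$ have trivial intersection. The subgroups $A_c$ are normal in $A\rtimes\St$, so the three subgroups lemma gives $[A_c,[\St_i,\St_j]]\subset A_{c+i+j}$. Hence $[\St_i,\St_j]\subset\St_{i+j}$, and $\St/\St_j$ is nilpotent.

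Let $\beta\in\St_j$ and $w\in A_c$, and put $u=\beta(w)w^{-1}\in A_{c+j}$. For $k\geq1$ we have
\[
\beta^k(w)w^{-1}=\beta^{k-1}(u)\cdots\beta(u)\,u\equiv u^k \pmod{A_{c+j+1}}.
\]
As $A_{c+j}/A_{c+j+1}$ is torsion-free, $\beta^k\in\St_{j+1}$ implies $\beta\in\St_{j+1}$. Thus all the groups $\St_j/\St_{j+1}$ are torsion-free, and so are the groups $\St/\St_j$.
\end{proof}

\subsection{The generic representation}

Let $H_1,\dots,H_n$ be nontrivial finite groups, with $n\geq2$, and let $A=H_1*\cdots*H_n$. For $i\neq j$ we denote by
\[
r_i:A\to H_i,\qquad r_{ij}:A\to H_i*H_j
\]
the retractions which kill the other factors.

Fix a faithful finite-dimensional complex representation $V_i$ of each $H_i$. Let $V=\bigoplus V_i$, with inclusions $\iota_i$ and projections $\pi_i$. For $i\neq j$ let $a_{ij}:V_j\to V_i$ be a matrix of indeterminates, and set $a_{ii}=1$. Let $R$ be the polynomial ring over $\C$ in all these indeterminates, and $\m$ the ideal they generate. From now on, linear maps have coefficients in $R$.

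Let $\aa$ be the endomorphism of $V$ with blocks $a_{ij}$, and put $p_i=\pi_i\aa$. Thus $p_i\iota_j=a_{ij}$ and $\aa\equiv1$ modulo $\m$.

\begin{definition}
The \emph{generic representation} $\rho:A\to\GL(V\otimes R)$ is given by
\begin{equation}\label{eq:rho}
\rho(x)=1+\iota_i\,(x-1)\,p_i\qquad\text{for }x\in H_i.
\end{equation}
\end{definition}

This is a homomorphism on each $H_i$, because $p_i\iota_i=1$. For $x\in H_i$ we have
\begin{equation}\label{eq:equiv}
\rho(x)\,\iota_i=\iota_i\,x,\qquad p_i\,\rho(x)=x\,p_i.
\end{equation}
Modulo $\m$, an element $w\in A$ acts block-diagonally, by $r_i(w)$ on $V_i$.

Consider a word $w=y_1\cdots y_s$ with $y_l\in H_{i_l}$. For a nonempty subset $J=\{l_1<\dots<l_k\}$ of $\{1,\dots,s\}$, let $j_1,\dots,j_k$ be the indices $i_{l_1},\dots,i_{l_k}$, and put
\[
T_J=(y_{l_1}-1)\,a_{j_1j_2}\,(y_{l_2}-1)\cdots a_{j_{k-1}j_k}\,(y_{l_k}-1).
\]
Its entries are homogeneous, of degree the number of changes in the sequence $j_1,\dots,j_k$. Expanding the product of the matrices \eqref{eq:rho} gives
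\begin{equation}\label{eq:expand}
\rho(w)=1+u(w)\,\aa,\qquad\text{where}\quad u(w)=\sum_J\iota_{j_1}T_J\,\pi_{j_k}.
\end{equation}
Since $\det\aa\neq0$, we have $\rho(w)=1$ if and only if $u(w)=0$.

\begin{proposition}\label{prop:faithful}
The generic representation is faithful.
\end{proposition}

\begin{proof}
Suppose that the word $w$ is nonempty and reduced. Then the only term of degree $s-1$ in $u(w)$ is the one with $J=\{1,\dots,s\}$, and we show that it is nonzero.

Since $H_i$ is finite and acts faithfully, we can choose $v_i\in V_i$ and $\lambda_i\in V_i^*$ such that $\lambda_i((x-1)v_i)\neq0$ for all $x\in H_i\setminus\{1\}$. Specialize each $a_{ij}$ with $i\neq j$ to the rank one map $v_i\lambda_j$. Then $\lambda_{i_1}T_J\,v_{i_s}$ becomes $\prod_l\lambda_{i_l}((y_l-1)v_{i_l})$, which is nonzero.
\end{proof}

\begin{definition}
We set $A_0=A$, and $A_c=\{w\in A:\rho(w)\equiv1\bmod\m^c\}$ for $c\geq1$.
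\end{definition}

\begin{proposition}\label{prop:filtration}
The $A_c$ form a filtration of $A$, and $A_1$ is the kernel of $A\to\prod H_i$. The stabilizer $\St$ of this filtration contains the conjugations by elements of $A_1$.
\end{proposition}

\begin{proof}
The $A_c$ are normal, and their intersection is trivial by Proposition \ref{prop:faithful}. The description of $A_1$ follows from that of $\rho$ modulo $\m$. For $c\geq1$, the map $w\mapsto\rho(w)-1$ embeds $A_c/A_{c+1}$ in the complex vector space of matrices with entries in $\m^c/\m^{c+1}$. Conjugation by a matrix congruent to $1$ modulo $\m$ is trivial on this space. Finally, conjugation by an element of $A_1$ is trivial on $A_0/A_1$.
\end{proof}

At first order, an off-diagonal block only sees two of the factors.

\begin{lemma}\label{lem:two}
For $i\neq j$ and $w\in A$ we have $p_i\,\rho(w)\,\iota_j\equiv p_i\,\rho(r_{ij}(w))\,\iota_j \pmod{\m^2}$.
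\end{lemma}

\begin{proof}
By \eqref{eq:expand},
\[
p_i\,\rho(w)\,\iota_j=a_{ij}+\sum_Ja_{ij_1}T_J\,a_{j_kj}.
\]
If $J$ contains a letter from a factor other than $H_i$ and $H_j$, the sequence $i,j_1,\dots,j_k,j$ changes at least twice, so the corresponding term lies in $\m^2$. The remaining terms form the expansion of the word obtained by deleting all such letters, and this word represents $r_{ij}(w)$.
\end{proof}

\subsection{Action of automorphisms}

\begin{definition}
An automorphism $\beta$ of $A$ is \emph{conjugating} if there are elements $w_i\in\ker r_i$ such that $\beta(x)=w_ixw_i^{-1}$ for all $i$ and all $x\in H_i$.

Such an automorphism maps $\ker r_{ij}$ into itself, so it induces an endomorphism $\beta_{ij}$ of $H_i*H_j$. We say that $\beta$ is \emph{balanced} if, for all $i\neq j$, the map $\beta_{ij}$ is conjugation by an element $h$ such that $r_i(h)$ and $r_j(h)$ act on $V_i$ and $V_j$ by one and the same scalar.
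\end{definition}

\begin{proposition}\label{prop:balanced}
Every balanced automorphism belongs to $\St$.
\end{proposition}

\begin{proof}
Let $\beta$ be balanced. We first express its action as a change of variables followed by a change of basis. Put
\[
\iota_i'=\rho(w_i)\,\iota_i,\qquad p_i'=p_i\,\rho(w_i)^{-1},\qquad a_{ij}'=p_i'\iota_j'.
\]
Then $a'_{ii}=1$, and $\rho(\beta(x))=1+\iota_i'(x-1)p_i'$ for $x\in H_i$.

Let $g$ be the endomorphism of $V\otimes R$ defined by $g\iota_i=\iota_i'$ for all $i$. Let $\phi$ be the $\C$-algebra endomorphism of $R$ which sends $a_{ij}$ to $a'_{ij}$, and let it act on matrices entrywise. Composing with each $\iota_j$ shows that $\phi(p_i)=p_i'g$. Hence, for $x\in H_i$,
\[
\rho(\beta(x))\,g=g+\iota_i'(x-1)\phi(p_i)=g\,\phi(\rho(x)).
\]
It follows that
\begin{equation}\label{eq:intertwine}
\rho(\beta(w))\,g=g\,\phi(\rho(w))\qquad\text{for all }w\in A.
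\end{equation}
Since $r_i(w_i)=1$, we have $\iota_i'\equiv\iota_i$ modulo $\m$. Therefore $g\equiv1$ modulo $\m$.

We now compute $\phi$ at first order. Fix $i\neq j$, and let $h\in H_i*H_j$ be as in the definition. The element $h^{-1}r_{ij}(w_i)$ centralizes $H_i$ in the free product $H_i*H_j$, so it lies in $H_i$. Applying $r_i$ shows that it equals $r_i(h)^{-1}$. In the same way $h^{-1}r_{ij}(w_j)=r_j(h)^{-1}$, so
\[
r_{ij}(w_i^{-1}w_j)=r_i(h)\,r_j(h)^{-1}.
\]
By Lemma \ref{lem:two} and \eqref{eq:equiv},
\[
a_{ij}'=p_i\,\rho(w_i^{-1}w_j)\,\iota_j\equiv r_i(h)\,a_{ij}\,r_j(h)^{-1}=a_{ij}\pmod{\m^2}.
\]
The last equality holds because the two scalars agree. Thus $\phi$ preserves $\m$ and induces the identity on $\m/\m^2$, hence on every $\m^c/\m^{c+1}$.

Let $c\geq1$ and $w\in A_c$, and write $\rho(w)=1+N$, where $N$ has entries in $\m^c$. The matrix $g$ is invertible modulo $\m^{c+1}$, and \eqref{eq:intertwine} gives
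\[
\rho(\beta(w))\equiv1+g\,\phi(N)\,g^{-1}\equiv1+N\pmod{\m^{c+1}}.
\]
So $\beta(w)w^{-1}\in A_{c+1}$. This also holds for $c=0$, since a conjugating automorphism induces the identity on $\prod H_i$. In particular $\beta$ maps each set $A_c\setminus A_{c+1}$ into itself. Being bijective, it preserves every $A_c$, and so $\beta\in\St$.
\end{proof}

\section{Generalized braid groups}\label{sect:braids}

\subsection{General setting}

\begin{definition}
For $e\geq2$, $n\geq2$ and $0\leq k\leq n$ we put
\[
X_n^k(e)=\{z\in\C^n:\ z_i^e\neq z_j^e\text{ for }i\neq j,\quad z_1\cdots z_k\neq0\}.
\]
\end{definition}

The hyperplane complement of $G(e,e,n)$ is $X_n^0(e)$, and that of $G(de,e,n)$ with $d>1$ is $X_n^n(de)$. The other values of $k$ occur as restrictions of these arrangements to their flats, see \cite[Section 6.4]{OT}.

We recall some standard facts. Forgetting the last strand gives a decomposition $\Pure_{n+1}=F_n\rtimes\Pure_n$. Here $F_n$ is free on $x_1,\dots,x_n$, where $x_i$ moves the last point once around the $i$-th, and the braids in $\Pure_n$ leave the last point fixed far away from the others. Each $\beta\in\Pure_n$ sends $x_i$ to a conjugate of itself. This action is compatible with the deletion of strands. For $n=2$, the generator of $\Pure_2$ acts as conjugation by $(x_1x_2)^{\pm1}$.

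Let $A^{[k]}$ be the quotient of $F_n$ by the relations $x_i^e=1$ for $i>k$. The action of $\Pure_n$ descends to it. Let $A_1^{[k]}$ be the kernel of the natural map $A^{[k]}\to(\Z/e)^n$. The next statement is a group-theoretic form of the fibration used by Nakamura \cite{NAK}.

\begin{proposition}\label{prop:semidirect}
We have $\pi_1(X_n^k(e))\simeq A_1^{[k]}\rtimes\Pure_n$.
\end{proposition}

\begin{proof}
Let $Y\subset\C^n$ be the set of points whose coordinates are nonzero and pairwise distinct. The map
\[
(y_1,\dots,y_{n+1})\mapsto(y_{n+1}-y_1,\dots,y_{n+1}-y_n)
\]
is a homotopy equivalence from the ordered configuration space of $n+1$ points in $\C$ to $Y$. So $\pi_1(Y)=F_n\rtimes\Pure_n$, and $x_i$ is a meridian of the $i$-th coordinate hyperplane. The winding number of the $i$-th coordinate is $1$ on $x_i$, and $0$ on the other $x_j$ and on $\Pure_n$.

The map $z\mapsto(z_1^e,\dots,z_n^e)$ is a regular covering $X_n^n(e)\to Y$. It identifies $\pi_1(X_n^n(e))$ with the kernel of the homomorphism $F_n\rtimes\Pure_n\to(\Z/e)^n$ given by the winding numbers. This proves the case $k=n$.

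In general, $X_n^k(e)$ is obtained from $X_n^n(e)$ by putting back the hyperplanes $z_i=0$ with $i>k$. The induced map on fundamental groups is onto, and its kernel is generated by the meridians of these hyperplanes. By path lifting, the meridians of $z_i=0$ are exactly the conjugates of $x_i^e$ in $\pi_1(Y)$. Since $\Pure_n$ sends $x_i$ to a conjugate in $F_n$, the kernel is the normal closure in $F_n$ of the $x_i^e$ with $i>k$. The claim follows.
\end{proof}

\subsection{Groups $G(e,e,n)$}

We apply Section \ref{sect:free} to $A=A^{[0]}$, so that $H_i=\langle x_i\rangle$ is cyclic of order $e$. We take $V_i=\C$, with \emph{every} $x_i$ acting by the same root of unity $\zeta=\exp(2\pi\sqrt{-1}/e)$. Then $\rho(x_i)$ is a pseudo-reflection, and $A_1=A_1^{[0]}$.

\begin{lemma}\label{lem:braids}
Every pure braid acts on $A$ by a balanced automorphism.
\end{lemma}

\begin{proof}
Let $\beta\in\Pure_n$, and write $\beta(x_i)=w_ix_iw_i^{-1}$. Multiplying $w_i$ on the right by a power of $x_i$, we may assume $r_i(w_i)=1$. So $\beta$ is conjugating.

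For $i<j$, the map $\beta_{ij}$ is induced by the pure braid on two strands obtained from $\beta$ by deleting all the other strands. It is therefore conjugation by $h=(x_ix_j)^l$ for some integer $l$. Both $r_i(h)=x_i^l$ and $r_j(h)=x_j^l$ act by the scalar $\zeta^l$.
\end{proof}

\begin{theorem}\label{thm:een}
The pure braid group of $G(e,e,n)$ is residually torsion-free nilpotent.
\end{theorem}

\begin{proof}
The group $\Pure_n$ is residually torsion-free nilpotent by \cite{FR}, which is the case $e=1$. The case $n=1$ is trivial. Let $e,n\geq2$, so that $P=A_1\rtimes\Pure_n$ by Proposition \ref{prop:semidirect}. Consider the homomorphism
\[
P\longrightarrow\Aut(A)\times\Pure_n
\]
whose components are the action by conjugation on $A$ inside $A\rtimes\Pure_n$, and the projection. It is injective, because the free product $A$ has trivial center.

By Proposition \ref{prop:filtration}, the first component sends $A_1$ into $\St$. By Lemma \ref{lem:braids} and Proposition \ref{prop:balanced}, it also sends $\Pure_n$ into $\St$. Thus $P$ embeds in $\St\times\Pure_n$, and we conclude by Lemma \ref{lem:stab}.
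\end{proof}

\begin{remark}
The character of $A$ which sends $x_1$ and $x_2$ to $\zeta$, and the other generators to $1$, occurs once in $H_1(A_1;\C)$. The full twist of the first two strands acts on its eigenspace by $\zeta^{\pm2}$. For $e\geq3$ the action of $\Pure_n$ on $H_1(A_1;\C)$ is therefore not unipotent, and the argument of \cite{FR} cannot be applied to Proposition \ref{prop:semidirect}. The quotient $A_1/A_2$ only involves the characters carried by the indeterminates $a_{ij}$, which take the values $\zeta$ on $x_i$ and $\zeta^{-1}$ on $x_j$.
\end{remark}

\subsection{Groups $G(de,e,n)$, $d>1$, and restrictions}

\begin{corollary}\label{cor:restrictions}
The group $\pi_1(X_n^k(e))$ is residually torsion-free nilpotent for all $0\leq k\leq n$.
\end{corollary}

\begin{proof}
Doubling each of the first $k$ strands defines a homomorphism
\[
F_n\rtimes\Pure_n\longrightarrow F_{n+k}\rtimes\Pure_{n+k}.
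\]
It embeds $\Pure_n$ in $\Pure_{n+k}$, since deleting strands gives a left inverse. For $i\leq k$ it sends $x_i$ to the product of the two generators attached to the doubled strand. For $i>k$ it sends $x_i$ to a single generator.

Let $A'$ be the quotient of $F_{n+k}$ by the $e$-th powers of all its generators. The product of two distinct generators has infinite order in $A'$, and different $x_i$ are sent into different free factors. Hence $A^{[k]}$ embeds in $A'$, and $A_1^{[k]}$ is sent into the kernel of $A'\to(\Z/e)^{n+k}$. By Proposition \ref{prop:semidirect}, we get an embedding of $\pi_1(X_n^k(e))$ in the pure braid group of $G(e,e,n+k)$. Theorem \ref{thm:een} applies.
\end{proof}

\subsection{Exceptional groups}

The remaining cases of Theorem \ref{thm:main} are not new. They follow from two published results.
\begin{enumerate}
\item The pure braid group of a finite real reflection group is residually torsion-free nilpotent \cite{MRES}.
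\item Let $W$ be irreducible and well-generated, for instance real, and let $w\in W$ be regular in the sense of Springer. Let $W'$ be the centralizer of $w$, acting as a reflection group on the regular eigenspace $V'$. Then $X\cap V'$ is the hyperplane complement of $W'$, and its inclusion in $X$ induces an injection of the braid group of $W'$ into that of $W$ \cite[Theorem 12.4]{BESSIS}. In particular, the pure braid group of $W'$ embeds in that of $W$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The pure braid group of $W$ is the product of those of its irreducible factors, so we may assume that $W$ is irreducible. In rank at most $2$ it is the product of $\Z$ and a free group, and the statement holds. The infinite series is covered by Theorem \ref{thm:een} and Corollary \ref{cor:restrictions}.

The exceptional groups of rank at least $3$ are $G_{23},\dots,G_{37}$. Six of them are real, namely $G_{23}$, $G_{28}$, $G_{30}$, $G_{35}$, $G_{36}$ and $G_{37}$, and they are covered by a). The groups $G_{25}$, $G_{26}$ and $G_{32}$ are the centralizers of regular elements of order $3$ in types $E_6$, $E_7$ and $E_8$. The group $G_{31}$ is the centralizer of a regular element of order $4$ in type $E_8$. These four are covered by a) and b). The five groups left are those excluded in the statement.
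\end{proof}

\subsection{Consequences}

\begin{corollary}
Let $W$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item The map $B\to\varprojlim_c\Gamma^{(c)}$ is injective.
\item The group $P$ has a total order invariant under left and right multiplication.
\item The group $P$ is residually a finite $p$-group for every prime $p$.
\item The monodromy of the universal Knizhnik--Zamolodchikov connection on $X$, with values in the completed enveloping algebra of the holonomy Lie algebra, is faithful on $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} says that $\bigcap_c\bar\gamma_cP=1$, which is a). For b), choose an order on each free abelian group $\bar\gamma_cP/\bar\gamma_{c+1}P$, and call an element positive if its first nontrivial image is positive. This is invariant under conjugation, because the series is central.

Statement c) follows from Gruenberg's theorem that finitely generated torsion-free nilpotent groups are residually finite $p$-groups \cite{GRU}. For d), the monodromy identifies the completion of $\C P$ at its augmentation ideal with the completed enveloping algebra \cite{KOHNO}. By Jennings' theorem \cite{JEN}, the kernel of the map from $P$ to this completion is $\bigcap_c\bar\gamma_cP$.
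\end{proof}

\section{Graph products}\label{sect:graph}

\subsection{General setting}

Let $\Delta$ be a simple graph with vertices $1,\dots,n$, and let $H_1,\dots,H_n$ be nontrivial finite groups. Their \emph{graph product} $A$ is the quotient of the free product by the relations making $H_i$ and $H_j$ commute whenever $i$ and $j$ are adjacent. The retractions $r_i$ are defined as before, and so are the $r_{ij}$ for distinct non-adjacent $i,j$.

We take for $V_i$ the augmentation ideal of $\C H_i$, which is faithful and has no nonzero invariant vector. We repeat the construction of Section \ref{sect:free}, except that we set $a_{ij}=0$ when $i$ and $j$ are adjacent. For such a pair $p_i\iota_j=0$ and $p_j\iota_i=0$, so $\rho(H_i)$ and $\rho(H_j)$ commute. Hence \eqref{eq:rho} defines a representation of $A$, and \eqref{eq:equiv} and \eqref{eq:expand} remain valid. When all the $H_i$ have order $2$, this is a generic form of the Tits representation.

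\begin{proposition}\label{prop:faithfulgraph}
The representation $\rho$ of the graph product $A$ is faithful.
\end{proposition}

\begin{proof}
Let $v_i=1-|H_i|^{-1}\sum_{y\in H_i}y$, and let $\lambda_i\in V_i^*$ be the coefficient of the identity element. Then $\lambda_i((x-1)v_i)=-1$ for all $x\in H_i\setminus\{1\}$. For distinct non-adjacent $i,j$, specialize $a_{ij}$ to $t\,v_i\lambda_j$, where $t$ is an indeterminate.

Let $w=y_1\cdots y_s$ be a shortest word for a nontrivial element. Between two letters with the same index $i$ there is a letter whose index is neither $i$ nor adjacent to $i$, for otherwise the word could be shortened. We show that the polynomial
\[
f(t)=\Big(\sum_i\lambda_i\pi_i\Big)\,u(w)\,\Big(\sum_j\iota_jv_j\Big)=\sum_J\lambda_{j_1}T_J\,v_{j_k}
\]
is nonzero.

Call $J$ \emph{admissible} if no two consecutive terms of $j_1,\dots,j_k$ are adjacent in $\Delta$. Only admissible sets contribute to $f$. The contribution of such a set is a scalar multiple of $t^{d(J)}$, where $d(J)$ is the number of changes in the sequence. If two consecutive terms are equal, we can insert a letter between them and get an admissible set with two more changes.

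Let $d$ be the largest value of $d(J)$ for $J$ admissible. A set realizing it has no equal consecutive indices, so it contributes exactly $(-1)^{d+1}t^d$. These contributions cannot cancel. Hence $u(w)\neq0$ and $\rho(w)\neq1$.
\end{proof}

We define the subgroups $A_c$ as before. Proposition \ref{prop:filtration} holds with the same proof, and so does Lemma \ref{lem:two} for non-adjacent $i,j$. We define balanced automorphisms by imposing the condition on $\beta_{ij}$ for non-adjacent pairs only.

\begin{proposition}\label{prop:balancedgraph}
Every balanced automorphism of the graph product $A$ belongs to $\St$.
\end{proposition}

\begin{proof}
We keep the notation of the proof of Proposition \ref{prop:balanced}. The only new point is that $a'_{ij}=0$ for adjacent $i,j$. This is needed for the identity $\phi(a_{ij})=a'_{ij}$ to hold for all pairs.

Since $V_i$ has no nonzero invariant vector, the idempotent $\epsilon_i=\iota_i'p_i'$ satisfies
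\[
\epsilon_i=1-\frac1{|H_i|}\sum_{x\in H_i}\rho(\beta(x)).
\]
If $i$ and $j$ are adjacent, then $\beta(H_i)$ and $\beta(H_j)$ commute, so $\epsilon_i\epsilon_j$ is an idempotent. Modulo $\m$ we have $\epsilon_i\equiv\iota_i\pi_i$, so $\epsilon_i\epsilon_j$ has entries in $\m$. Being idempotent, it has entries in every power of $\m$, hence it is zero. Therefore $a'_{ij}=p_i'\epsilon_i\epsilon_j\iota_j'=0$. The rest of the proof is unchanged.
\end{proof}

\subsection{Automorphism groups}

\begin{proof}[Proof of Theorem \ref{thm:aut}]
Every finite subgroup of $A$ is conjugate into the product of the vertex groups of a complete subgraph \cite{GREEN}. So there are finitely many conjugacy classes of finite subgroups. The automorphisms which preserve the conjugacy class of every $H_i$ thus form a subgroup $\mathcal C$ of finite index in $\Aut(A)$. It preserves the kernels of the $r_i$ and of the $r_{ij}$, so it acts on the quotients $H_i$ and $H_i*H_j$.

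Let $\mathcal T\subset\mathcal C$ consist of the automorphisms which act trivially on each quotient $H_i$, and which act on each quotient $H_i*H_j$ as conjugation by an element of the kernel of $H_i*H_j\to H_i\times H_j$. The groups $\Aut(H_i)$ are finite, and so is the outer automorphism group of a free product of two finite groups. Hence $\mathcal T$ has finite index.

Let $\beta\in\mathcal T$, and write $\beta(x)=w\,\theta(x)\,w^{-1}$ for $x\in H_i$, with $\theta\in\Aut(H_i)$. Applying $r_i$ shows that $\theta$ is conjugation by $r_i(w)^{-1}$. So $\beta$ is conjugating, with $w_i=w\,r_i(w)^{-1}$. It is balanced, all the scalars being equal to $1$. By Proposition \ref{prop:balancedgraph} and Lemma \ref{lem:stab}, the group $\mathcal T$ is residually torsion-free nilpotent.

Now let $A$ be a free product, with $n\geq2$, and let $\mathcal F\subset\Aut(A)$ be the pointwise stabilizer of $H_1$. Every element of $\mathcal T$ lies in $\mathcal F$ up to an inner automorphism, so the image of $\mathcal F$ in $\Out(A)$ has finite index. The centralizer of $H_1$ in $A$ lies in $H_1$, so the kernel of $\mathcal F\to\Out(A)$ is finite. The torsion-free group $\mathcal F\cap\mathcal T$ therefore embeds in $\Out(A)$ as a subgroup of finite index.
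\end{proof}

\begin{corollary}
Let $A$ be a graph product of finitely many finite groups. Then $\Aut(A)$ is virtually bi-orderable, and each of its infinite finitely generated subgroups has a subgroup of finite index which maps onto $\Z$. In particular, $\Aut(A)$ has no infinite subgroup with property (T).
\end{corollary}

\begin{proof}
A residually torsion-free nilpotent group is bi-orderable. Each of its nontrivial finitely generated subgroups has a nontrivial torsion-free nilpotent quotient, and so maps onto $\Z$. We apply this to $\mathcal T$. A discrete group with property (T) is finitely generated, and its subgroups of finite index have finite abelianization.
\end{proof}

\begin{remark}
The vertex groups must be finite in Theorem \ref{thm:aut}. Indeed $\Aut(F_n)$ has property (T) for $n\geq6$ by \cite{KKN}.
\end{remark}

\end{document}
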